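# Stable Limit Laws for the Running Time of Sequential Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limit law of the time that the stack algorithm needs to decode a long message, sent with a random tree code over a discrete memoryless channel, under two genericity conditions. The limit is totally skewed stable if the Pareto exponent is less than 2, and Gaussian otherwise. At the cutoff rate it is the Landau law. There the running time grows like $n\log n$ on the binary symmetric channel and like $n\sqrt{\log n}$ on a generic channel. We also obtain exact asymptotics in the Pareto law, and the limit law of the largest decoding delay.

## 1 Introduction and results

### 1.1 Setup and background

The subject of this paper is the amount of work done by a sequential decoder. We first describe the model and what is known about it.

Fix a channel $P(y|x)$ with finite alphabets, an input law $Q$ and an integer $M\ge2$. Both $Q$ and the output law $w(y)=\sum_xQ(x)P(y|x)$ are taken to have full support. Codes with several symbols per branch are included by letting $P$ be a product channel.

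A *random tree code* assigns i.i.d. labels $X(v)\sim Q$ to the non-root nodes of the infinite $M$-ary tree. The message is a fixed ray $o_0,o_1,\dots$, whose nodes are called *correct*. The labels $X_n=X(o_n)$ are sent through the channel, and $Y_1,Y_2,\dots$ are received. Let $|v|$ be the depth of $v$ and $v_i$ its ancestor at depth $i$. The *Fano metric* is
$$
V(v)=\sum_{i=1}^{|v|}z(X(v_i),Y_i),\qquad z(x,y)=\log\frac{P(y|x)}{Mw(y)}\in[-\infty,\infty).
$$

The *stack algorithm* keeps a list of nodes, which initially contains only the root. At each step it *expands* the top node, meaning the one of largest metric, by replacing it with its children. We break ties against the correct node. The *running time* $T_n$ is the number of expansions made before a node of depth $n$ first reaches the top.

Let $\mathbb T_j$ be the set of incorrect nodes whose last correct ancestor is $o_j$. Let $N_j$ be the number of nodes of $\{o_j\}\cup\mathbb T_j$ that are ever expanded.

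We assume that the rate $\log M$ is less than the mutual information, that is, $\mathbb Ez(X_1,Y_1)>0$. We also assume that there is $\rho>0$ with
$$
E_0(\rho):=-\log\sum_y\Big(\sum_xQ(x)P(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}=\rho\log M. \tag{1.1}
$$
Such a $\rho$ is unique, and it exists if some output can be produced by every input. It is called the *Pareto exponent*. The rate at which $\rho=1$ is the *cutoff rate*.

Sequential decoding is due to Wozencraft [23] and Fano [9], and the stack algorithm to Zigangirov [24] and Jelinek [15]. The distribution of the computation has been its central problem from the start; see [11, Section 6.9]. Savage [20], Falconer [8] and Jelinek [16] bounded the moments of order less than $\rho$. Jacobs and Berlekamp [14] proved a lower bound on the tail with the matching exponent. Together these results form the *Pareto law*, which says that the work per branch has tail exponent $\rho$. Hashimoto and Arimoto [13] treated convolutional codes, and Arıkan [2] derived the converse from an inequality on guessing. Johannesson [17] and Haccoun [12] studied the stack algorithm by means of branching processes.

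These results do not give the law of $T_n$. They provide bounds where a limit theorem needs asymptotics. Moreover, the large values of $N_j$ come in clusters, since one burst of noise affects many subtrees. To our knowledge, no limit law for $T_n$ has been obtained, even for the binary symmetric channel.

### 1.2 Contribution

By (1.1),
$$
w_*(y)=M^\rho\Big(\sum_xQ(x)P(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}
$$
is a probability distribution. We make two assumptions throughout. The first is:

- **(N)** The numbers $\log\big(Mw_*(y)/P(y|x)\big)$, for $P(y|x)>0$, are not all integer multiples of one real number.

The second is that one of the following holds:

- **(S)** The law of $z(X,y)$, with $X\sim Q$, does not depend on $y$.
- **(A)** $w_*\ne w$.

Case (S) contains the binary and $q$-ary symmetric channels with uniform input, and it forces $w_*=w$. If (S) fails, then $w_*=w$ is possible for only finitely many values of $\rho$, because distinct real exponential sums agree at only finitely many points.

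As in [1], the channel is *singular* if, for each $y$, all positive values of $P(y|\cdot)$ are equal. Set
$$
\iota=\begin{cases}1/2&\text{if (A) holds and the channel is not singular,}\\ 0&\text{otherwise.}\end{cases}
$$
For $0<\rho<2$, let $\mathcal S_\rho$ be the spectrally positive stable variable with
$$
\log\mathbb Ee^{-\lambda\mathcal S_\rho}=-\Gamma(1-\rho)\lambda^\rho\quad(\rho\neq1),\qquad \log\mathbb Ee^{-\lambda\mathcal S_1}=\lambda\log\lambda .
$$

**Theorem 1.1.** *There is $\mathfrak c\in(0,\infty)$ such that, with $b_n=(\mathfrak cn)^{1/\rho}(\rho^{-1}\log n)^{-\iota}$, the following hold as $n\to\infty$.*

1. *If $\rho<1$, then $T_n/b_n\Rightarrow\mathcal S_\rho$.*
2. *If $\rho=1$, then $(T_n-a_n)/b_n\Rightarrow\mathcal S_1$, where $a_n$ is deterministic and*
$$a_n\sim\frac{\mathfrak c}{1-\iota}\,n(\log n)^{1-\iota}.$$
3. *If $1<\rho<2$, then $(T_n-n\mathbb EN_0)/b_n\Rightarrow\mathcal S_\rho$.*
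4. *If $\rho\ge2$, then $(T_n-n\mathbb EN_0)/s_n\Rightarrow\mathcal N(0,1)$. For $\rho>2$, $s_n^2$ is a positive multiple of $n$. For $\rho=2$, it equals $\mathfrak cn\log n$ if $\iota=0$ and $2\mathfrak cn\log\log n$ if $\iota=1/2$.*

The proof also turns the Pareto law into an asymptotic equality.

**Theorem 1.2.** *There is $\mathfrak c_1\in(0,\infty)$ such that*
$$
\mathbb P(N_0>x)\sim\mathfrak c_1\,x^{-\rho}(\log x)^{-\iota\rho},\qquad x\to\infty .
$$

Our last result concerns buffer overflow. Suppose that $Y_m$ arrives at time $m$ and that each expansion takes time $1/\mu$. The decoder waits whenever it needs a symbol that has not yet arrived. Let $m+\Delta_m$ be the time at which a node of depth $m$ first reaches the top.

**Theorem 1.3.** *If $\rho>1$ and $\mu>\mathbb EN_0$, then for every $x>0$,*
$$
\mathbb P\Big(\mu\max_{m\le n}\Delta_m\le xb_n\Big)\longrightarrow\exp(-x^{-\rho}).
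$$

**Example.** Take $M=2$ and two uniform bits per branch. On the binary symmetric channel with crossover probability $\varepsilon$, this code operates at the cutoff rate when $4\varepsilon(1-\varepsilon)=(\sqrt2-1)^2$, that is, $\varepsilon\approx0.045$. The numbers $2\varepsilon^2$ and $2(1-\varepsilon)^2$ are then conjugate over $\mathbb Q(\sqrt2)$. A multiplicative relation between them would force their logarithms to have equal absolute values, which is false. So (N) holds, and $T_n$ is of order $n\log n$ with Landau fluctuations of order $n$.

#### 1.2.1 Heuristic for the stable fluctuations

The severity of a noise burst is measured by the rise $h$ of a random walk $G$, defined in Section 2.2. Among $n$ levels, severe bursts form approximately a Poisson process with intensity proportional to $ne^{-\rho h}dh$. Each produces a cluster of about $e^hh^{-\iota}\chi$ expansions, where $\chi$ is a random mark. On the scale $b_n$ this gives the Lévy measure $t^{-\rho-1}dt$, and the law of $\chi$ affects only the constant in front.

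The factor $h^{-1/2}$ is a local probability. At the bottom of the burst, an incorrect path of length of order $h$ has to be close in metric to the correct one. In case (S) it may reach that metric at any of about $\sqrt h$ depths, which cancels the factor. In case (A) the received symbols are themselves atypical during the burst, and only the depths near its end contribute.

Stable laws arise from deep traps in a similar way for random walks in random environment [18, 7]. We use regeneration in the manner of Sznitman and Zerner [22], and the additive martingale approach to local counts of Biggins [5]. The use of sums over fixed windows together with an anti-clustering bound follows [6, 4].

#### 1.2.2 Other channels and decoders

We do not treat the case in which (N) fails, where we expect log-periodic oscillations. An example is the binary erasure channel with uniform input and $M=2$. We also leave out the exceptional case in which both (S) and (A) fail, as well as Fano's algorithm and convolutional codes. The centering $a_n$ is the truncated mean (3.1), which we evaluate only to first order.

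**Organization of the paper.** Section 2 sets up a change of measure and a decomposition into i.i.d. cycles. Section 3 derives the limit laws from the tail of the cost of one cycle (Theorem 3.1). That tail and Theorem 1.2 are obtained in Section 4, using three lemmas whose proofs form Section 5. The statements of Section 2 are proved in the appendix.

## 2 Preliminaries

### 2.1 Additional notation

We call the pairs $(X_n,Y_n)$ the *steps*, and write $\mathbf P,\mathbf E$ for probability and expectation given all the steps. Set
$$
S_n=V(o_n),\qquad \underline S_j=\min_{n>j}S_n,\qquad \underline S=\underline S_0,\qquad H(x)=x^{-\rho}\big(\log(e+x)\big)^{-\iota\rho}.
$$
Let $\bar z$ be the largest finite value of $|z|$. Positive constants $c,C$ may change from line to line.

We often sum moment bounds as follows. If $U_i\ge0$, $p>0$ and $\bar p=p\vee1$, then
$$
\Big(\mathbb E\big(\textstyle\sum_iU_i\big)^p\Big)^{1/\bar p}\le\sum_i\big(\mathbb EU_i^p\big)^{1/\bar p}.
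$$

### 2.2 The tilted law

Let $\theta=1/(1+\rho)$. For $s>0$ put $\kappa_s(y)=\log\big(M\sum_xQ(x)e^{sz(x,y)}\big)$. This is convex in $s$, and $\kappa_1=0$. Direct computation and convexity give
$$
\kappa:=\kappa_\theta=\theta\log\frac{w_*}{w},\qquad \kappa_s\le\frac{1-s}{1-\theta}\,\kappa\quad(\theta\le s\le1). \tag{2.1}
$$
Define
$$
g(x,y)=\kappa(y)-\theta z(x,y),\qquad K_n=\sum_{i\le n}\kappa(Y_i),\qquad G_n=K_n-\theta S_n .
$$
Since $g=\theta\log(Mw_*/P)$, condition (N) says that the walk $G$ is non-arithmetic.

The formula $Q_y(x)=MQ(x)e^{\theta z(x,y)-\kappa(y)}$ defines a probability distribution. Whenever $P(y|x)>0$,
$$
Q(x)P(y|x)e^{\rho g(x,y)}=w_*(y)Q_y(x).
$$
Let $\mathbb P^*$ be the measure under which the steps are i.i.d. with this *tilted law*, and the other labels are unchanged. Then $e^{\rho G_n}$ is a $\mathbb P$-martingale, so that
$$
\mathbb P(\max_nG_n\ge h)\le e^{-\rho h}. \tag{2.2}
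$$
The walk $G$ has negative drift under $\mathbb P$ and positive drift under $\mathbb P^*$.

Let $\psi(a,a')=\mathbb Ee^{\rho(-a\theta S_1+a'K_1)}$. This function is convex, with $\psi(0,0)=\psi(1,1)=1$ and
$$
\psi(1,0)=\mathbb E^*e^{-\rho K_1}=\sum_yw_*^{\theta}w^{1-\theta},\qquad 
\psi(0,1)=\mathbb E^*e^{\rho\theta S_1}=\sum_yw^{\theta}w_*^{1-\theta}. \tag{2.3}
$$
In case (A) both sums are less than 1, by Hölder's inequality. As $\psi$ is strictly convex on the diagonal, it follows that
$$
\psi<1\quad\text{on }[0,1]^2\setminus\{(0,0),(1,1)\}\qquad\text{in case (A).} \tag{2.4}
$$

Fix $p_0\in(1\vee\rho,\,1+\rho)$, so that $\theta<p_0\theta<1$. Then
$$
\mathbb E\kappa_{p_0\theta}(Y_1)<0. \tag{2.5}
$$
In case (A) this follows from (2.1) and $\mathbb E\kappa(Y_1)<0$. In case (S), $\kappa_s$ does not depend on $y$, is strictly convex in $s$, and vanishes at $\theta$ and at $1$.

### 2.3 Expanded nodes and cut levels

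The description of the expanded nodes in the next lemma is classical.

**Lemma 2.1.** *We have*
$$
\mathbb P\big(\exists v\in\mathbb T_0:\ |v|=m,\ V(v)\ge\underline S\big)\le Ce^{-cm}. \tag{2.6}
$$
*Almost surely, every correct node is expanded, and $v\in\mathbb T_j$ is expanded if and only if $V(v_i)\ge\underline S_j$ for all $j<i\le|v|$. In that case $v$ is expanded before each $o_n$ with $n>j$ and $S_n=\underline S_j$.*

In particular $(N_j)$ is stationary and ergodic. Indeed, it is a factor of the i.i.d. sequence whose $n$-th term consists of $(X_n,Y_n)$ and the labels of $\mathbb T_{n-1}$.

Call $k\ge1$ a *cut level* if both of the following events occur:

- $\mathcal O_k$: for no $j<k$ is there $v\in\mathbb T_j$ of depth $k$ with $\min_{j<i\le k}V(v_i)\ge\min_{j<n\le k}S_n$.
- $\mathcal F_k$: $S_n>S_k$ for all $n>k$.

At a cut level, $\underline S_j=\min_{j<n\le k}S_n$ for every $j<k$. By Lemma 2.1, the nodes counted by $N_0,\dots,N_{k-1}$ then have depth less than $k$, and they are exactly the nodes expanded before $o_k$. Thus $T_k=N_0+\dots+N_{k-1}$.

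**Lemma 2.2.** *Almost surely there are infinitely many cut levels $k_0<k_1<\cdots$. The cycles $(N_j:k_{i-1}\le j<k_i)$, $i\ge1$, are i.i.d. Their lengths $\ell_i=k_i-k_{i-1}$ satisfy $\mathbb P(\ell_i>n)\le Ce^{-c\sqrt n}$.*

The *cost* of cycle $i$ is $B_i=T_{k_i}-T_{k_{i-1}}$. We write $(\ell,B)$ for a generic pair $(\ell_i,B_i)$.

### 2.4 Many-to-one formula and local estimates

Under $\mathbf P_{l,a}$, let $(\tilde V_m)_{m\ge l}$ start at $a$ and have independent increments $z(\tilde X_m,Y_m)$, with $\tilde X_m\sim Q_{Y_m}$.

Consider an incorrect node of depth $l$ and metric $a$. Let $f_l(a)$ be the $\mathbf P$-mean number of its descendants, itself included, that are reached from it without the metric going below $\underline S$. Then $f_l(-\infty)=0$, and the definition of $Q_y$ gives
$$
f_l(a)=e^{\theta a-K_l}\sum_{m\ge l}e^{K_m}\,\mathbf E_{l,a}\Big[e^{-\theta\tilde V_m};\ \min_{l\le i\le m}\tilde V_i\ge\underline S\Big]. \tag{2.7}
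$$
Since $\kappa_1=0$, we also have
$$
\mathbf E_{l,a}\,e^{(1-\theta)(\tilde V_m-\tilde V_i)}=e^{K_i-K_m},\qquad l\le i\le m. \tag{2.8}
$$

Let $D_n$ count the $i\le n$ for which $P(Y_i|\cdot)$ takes at least two positive values. Let $\mathbb L$ be the closed subgroup of $\mathbb R$ generated by the differences $z(x,y)-z(x',y)$ of finite values. Note that $V(v)-S_{|v|}\in\mathbb L$ whenever $V(v)$ is finite. For singular channels, $D_n=0$ and $\mathbb L=\{0\}$.

For other channels, $\int_{\mathbb L}$ refers to Lebesgue measure if $\mathbb L=\mathbb R$, and to $d$ times counting measure if $\mathbb L=d\mathbb Z$. We let $\phi$ be the centered normal density with variance $\sum_yw_*(y)\operatorname{Var}_{Q_y}z(\cdot,y)$.

**Lemma 2.3.** *(i) For all $m\ge l$ and all $a,t\in\mathbb R$,*
$$
\mathbf E_{l,a}\big[e^{-\theta(\tilde V_m-t)};\tilde V_m\ge t\big]\le C(1+D_m-D_l)^{-1/2}.
$$

*(ii) Let the channel be non-singular. Fix $l$, $a$, and a finite linear combination $\Phi$ of functions $t\mapsto e^{-\theta t}1_{\{t\ge t_0\}}$. Suppose that $n\to\infty$ and that the empirical law of $Y_1,\dots,Y_n$ tends to $w_*$. Then, uniformly over those $t$ for which $\tilde V_n-t$ takes values in $\mathbb L$,*
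$$
\sqrt n\,\mathbf E_{l,a}\Phi(\tilde V_n-t)-\phi\Big(\frac{t-\mathbf E_{l,a}\tilde V_n}{\sqrt n}\Big)\int_{\mathbb L}\Phi\longrightarrow0 .
$$

*(iii) In case (S), $f_l(a)=e^{\theta(a-\underline S)}u(a-\underline S)$. Here $u$ is bounded and deterministic, and $u(d)\to u_\infty>0$ as $d\to\infty$.*

## 3 Stable limit of the running time

### 3.1 The intensity of expensive cycles

Most of the work in the paper goes into the following statement.

**Theorem 3.1.** *There is $\mathfrak c\in(0,\infty)$ such that $\mathbb P(B>x)\sim\mathfrak c\,\mathbb E\ell\,H(x)$ as $x\to\infty$.*

We prove it in Section 4, and first draw its consequences.

### 3.2 Proof of Theorems 1.1 and 1.3

*Proof of Theorem 1.1.* Let $m_n=\lfloor n/\mathbb E\ell\rfloor$. By Theorem 3.1, $m_n\mathbb P(B>xb_n)\to x^{-\rho}$. With probability tending to one, the index $i$ with $k_i\le n<k_{i+1}$ is within $n^{2/3}$ of $m_n$. For this index, $T_{k_i}\le T_n\le T_{k_{i+1}}$.

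If $\rho\le1$, the total cost of $O(n^{2/3})$ cycles is $o_{\mathbb P}(b_n)$. Hence
$$T_n=B_1+\dots+B_{m_n}+o_{\mathbb P}(b_n).$$
The limit theorem for i.i.d. sums with regularly varying tails [10, Section XVII.5] gives part 1.

For $\rho=1$, the same theorem shows that $(T_n-m_n\mathbb E[B;B\le b_n])/b_n$ converges to the law with log-Laplace transform
$$
\int_0^\infty(e^{-\lambda t}-1+\lambda t1_{\{t\le1\}})\frac{dt}{t^2}=\lambda\log\lambda-(1-\gamma)\lambda ,
$$
where $\gamma$ is Euler's constant. Part 2 follows with
$$
a_n=m_n\mathbb E[B;B\le b_n]+(1-\gamma)b_n . \tag{3.1}
$$
Integrating the tail of $B$ gives the stated asymptotics of $a_n$.

If $\rho>1$, the ergodic theorem gives $\mathbb EN_0=\mathbb EB/\mathbb E\ell$. The variables $B_i'=B_i-\ell_i\mathbb EN_0$ are centered. By Lemma 2.2, their right tail is asymptotic to that of $B$, and their left tail is lighter than any power.

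The initial segment and the cycle containing $n$ have tight costs and lengths. The largest partial sum of $O(n^{2/3})$ of the $B'_i$ is negligible on the scales in parts 3 and 4. We may therefore replace $T_n-n\mathbb EN_0$ by $B'_1+\dots+B'_{m_n}$, and apply [10, Section XVII.5] again. For $\rho=2$ the normalization follows from
$$\mathbb E[B'^2;|B'|\le x]\sim2\mathfrak c\,\mathbb E\ell\int_2^x\frac{dt}{t(\log t)^{2\iota}}.\qquad\square$$

*Proof of Theorem 1.3.* Let $t_i=k_i+\Delta_{k_i}$. Work on cycle $i$ cannot begin before time $k_{i-1}$, and all the symbols it needs have arrived by time $k_i$. Hence
$$
k_{i-1}+B_i/\mu\le t_i\le\max(t_{i-1},k_i)+B_i/\mu .
$$
Put $U_i=B_i/\mu-\ell_i$, which has negative mean. Iterating the upper bound, and using that $m+\Delta_m$ is nondecreasing, we get
$$
\max_{j\le i}U_j\le\max_{m\le k_i}\Delta_m\le\max_{j\le j'\le i}(U_j+\dots+U_{j'})+2\max_{j\le i}\ell_j+O_{\mathbb P}(1).
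$$
Let $i\sim m_n$. Then $\max_{j\le i}\ell_j=o_{\mathbb P}(b_n)$, and $i\,\mathbb P(U_1>xb_n/\mu)\to x^{-\rho}$. So the left side has the asserted limit law.

The first term on the right is the running maximum of the walk with increments $U_j$, reflected at zero. We use the following result [3]. If the increments have negative mean and a regularly varying right tail, then the maximum over one excursion has tail asymptotic to the mean excursion length times $\mathbb P(U_1>x)$. Since the excursions are i.i.d., the right side has the same limit law as the left. ∎

## 4 The intensity of expensive cycles

### 4.1 Reduction to windows of fixed length

Write $N^{(k)}=N_0+\dots+N_{k-1}$. Theorem 3.1 rests on two statements. The first contains Theorem 1.2 as the case $k=1$, and is proved in Section 4.3.

**Proposition 4.1.** *For every $k\ge1$ there is $\mathfrak c_k\in(0,\infty)$ with $\mathbb P(N^{(k)}>x)\sim\mathfrak c_kH(x)$.*

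The second limits the width of a cluster, and is proved in Section 5.3.

**Lemma 4.2.** *There is $\delta>0$ such that for all $s,x\ge1$,*
$$
\mathbb P(N_0\wedge N_s>x)\le Ce^{-cs}H(x)+Cx^{-\rho-\delta}.
$$

### 4.2 Proof of Theorem 3.1

Let $(\hat N_j)_{j\in\mathbb Z}$ be a generic cycle, extended by zeros, and let $J$ be the first position of its maximum. Fix $\epsilon\in(0,1)$. Let $R$ be the least $r\ge0$ with $\sum_{|j-J|>r}\hat N_j\le\epsilon x$.

If $R\ge1$, there is $s\in[R,\ell)$ such that $\hat N_{J-s}$ or $\hat N_{J+s}$ exceeds $\epsilon x/(4s^2)$. Then $\hat N_J$ exceeds it as well. Comparing long-run frequencies, by the ergodic theorem and the law of large numbers, gives
$$
\mathbb E\#\{j:\hat N_j\wedge\hat N_{j+s}>y\}\le\mathbb E\ell\;\mathbb P(N_0\wedge N_s>y).
$$
By Lemmas 2.2 and 4.2, for large $x$,
$$
\mathbb ER^2\le\mathbb E[\ell^2;\ell>\log^3x]+\mathbb E\ell\sum_{s\le\log^3x}s^2\,\mathbb P\Big(N_0\wedge N_s>\frac{\epsilon x}{4s^2}\Big)\le C_\epsilon H(x). \tag{4.1}
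$$
Taking $\epsilon=1/2$ yields
$$
\mathbb P(B>x)\le\mathbb P(R\ge1)+\mathbb E\ell\;\mathbb P(N_0>x/2)\le CH(x). \tag{4.2}
$$

Let $\mathcal W_k(x)$ be the number of $i\in\mathbb Z$ with $\hat N_i+\dots+\hat N_{i+k-1}>x$. We claim that
$$
\mathbb E\mathcal W_k(x)\sim\mathfrak c_k\,\mathbb E\ell\,H(x). \tag{4.3}
$$
The long-run frequency of windows of length $k$ in $(N_j)$ with sum above $x$ is $\mathbb P(N^{(k)}>x)$. Windows that meet two cycles of cost above $\epsilon x/k$ have frequency at most $k^2\mathbb P(B>\epsilon x/k)^2$. By (4.2) this is $o(H(x))$. In any other window, all cycles but one contribute at most $\epsilon x$ in total. Therefore
$$
\frac{\mathbb E\mathcal W_k(x)}{\mathbb E\ell}-o(H(x))\le\mathbb P(N^{(k)}>x)\le\frac{\mathbb E\mathcal W_k((1-\epsilon)x)}{\mathbb E\ell}+o(H(x)).
$$
Since $\epsilon$ is arbitrary and $H$ is regularly varying, (4.3) follows from Proposition 4.1.

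Every window counted by $\mathcal W_k(x)$ meets $[J-R,J+R]$. If $B>(1+\epsilon)x$, every window containing this interval is counted. Thus
$$
k1_{\{B>(1+\epsilon)x\}}-2R\le\mathcal W_k(x)\le(k+2R)1_{\{B>x\}}. \tag{4.4}
$$
Take expectations, divide by $k\,\mathbb E\ell\,H(x)$, and use (4.1) and (4.3). Letting $x\to\infty$ and then $k\to\infty$ gives
$$
\limsup_k\frac{\mathfrak c_k}k\le\liminf_x\frac{\mathbb P(B>x)}{\mathbb E\ell\,H(x)}\le\limsup_x\frac{\mathbb P(B>x)}{\mathbb E\ell\,H(x)}\le(1+\epsilon)^\rho\liminf_k\frac{\mathfrak c_k}k .
$$
So the limit exists and equals $\mathfrak c=\lim_k\mathfrak c_k/k$. It is finite by (4.2).

Finally, (4.4) with $k=1$ and the Cauchy–Schwarz inequality give
$$(\mathbb E\mathcal W_1(x))^2\le\mathbb P(B>x)\,\mathbb E[(1+2R)^2;B>x]\le C\,\mathbb P(B>x)H(x).$$
By (4.3), $\mathfrak c>0$. ∎

### 4.3 Proof of Proposition 4.1

Fix $k$, and allow constants to depend on it. For $l\ge k$, let $\mathcal U_l$ be the set of nodes of depth $l$ in $\mathbb T_0\cup\dots\cup\mathbb T_{k-1}$. Define
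$$
Z=\sum_{m\ge k}\#\Big\{v\in\mathcal U_m:\min_{k\le i\le m}V(v_i)\ge\underline S\Big\},\qquad W_l=e^{-K_l}\sum_{v\in\mathcal U_l}e^{\theta V(v)} .
$$
By Lemma 2.1,
$$
N^{(k)}\le Z+C,\qquad\text{and}\qquad|N^{(k)}-Z|\le C\ \text{ on }\{\underline S<-k\bar z\}. \tag{4.5}
$$
Let $Z_l$ be the $\mathbf P$-conditional mean of $Z$ given the labels up to depth $l$. Both $Z_l$ and $W_l$ are $\mathbf P$-martingales.

In case (A), define $\eta\in(0,\tfrac12)$ by $1-2\eta=\frac{1-p_0\theta}{p_0(1-\theta)}$, and put
$$
\beta_j=e^{-\eta K_j},\qquad F_j=\sum_{m\ge j}e^{K_m}(1+D_m-D_j)^{-1/2}.
$$
In case (S), put $\beta_j=\exp(j\kappa_{p_0\theta}/(2p_0))$, which decays exponentially, and $F_j=1$. In both cases let
$$
\Xi=\sum_{n\ge0}e^{-\theta S_n}\sum_{0\le i\le j}\beta_i\beta_jF_j\ \ge1 .
$$
The next two lemmas are proved in Section 5. We write $\|\cdot\|$ for the norm of $L^{p_0}(\mathbf P)$.

**Lemma 4.3.** *For every sequence of steps, $\|W_l\|\le C(\sum_{i\le l}\beta_i)^2$. If $\Xi<\infty$, then also*
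$$
\|Z-Z_l\|\le Ce^{-\theta\underline S}\sum_{j\ge l}\sum_{i\le j}\beta_i\beta_jF_j,\qquad\|Z\|\le C\,\Xi .
$$

**Lemma 4.4.** *There is $p\in(\rho,p_0]$ such that for all $h\ge0$,*
$$
\mathbb E\big[\Xi^p;\max_nG_n\le h\big]\le Ce^{(p-\rho)h}(1+h)^{-\iota p}.
$$

Put $h_x=\log x+\iota\log\log x$. By (4.5) and Lemma 4.3, $\mathbf E(N^{(k)})^p\le C\Xi^p$. Markov's inequality and (2.2) now give, for each fixed $t$,
$$
\mathbb P(\Xi>x)\le CH(x),\qquad \limsup_{x\to\infty}\frac{\mathbb P(N^{(k)}>x,\ \max G\le h_x-t)}{H(x)}\le Ce^{-(p-\rho)t}. \tag{4.6}
$$

It remains to study the case in which $G$ gets high. Let $\tau=\tau_h=\min\{n:G_n>h\}$. Under $\mathbb P_h$, let the steps have the tilted law up to time $\tau$ and the original law afterwards. The other labels keep their law. For any event $E$,
$$
\mathbb P(E,\tau<\infty)=\mathbb E_h[e^{-\rho G_\tau};E]. \tag{4.7}
$$

**Proposition 4.5.** *Under $\mathbb P_h$, as $h\to\infty$, the pair $\big(G_\tau-h,\ h^\iota e^{-G_\tau}N^{(k)}\big)$ converges in law to a pair $(O,L)$ with $\mathbb P(L>0)>0$.*

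Assume this for now, and apply (4.7) with $h=h_x-t$. Then $x\sim e^{h+t}h^{-\iota}$. For all but countably many $t\in\mathbb R$,
$$
\frac{\mathbb P(N^{(k)}>x,\ \max G>h_x-t)}{H(x)}\longrightarrow e^{\rho t}\,\mathbb E\big[e^{-\rho O};e^OL>e^t\big].
$$
The right side is finite, and it is positive for sufficiently negative $t$. By (4.6), the upper and lower limits of $\mathbb P(N^{(k)}>x)/H(x)$ are therefore positive and finite, and they differ by at most $Ce^{-(p-\rho)t}$. Letting $t\to\infty$ proves Proposition 4.1. ∎

### 4.4 Proof of Proposition 4.5

We approximate the second coordinate, to any desired accuracy in probability, by variables that converge in law jointly with the first. The laws of the pair are then Cauchy in the Lévy–Prokhorov metric, and so they converge.

**Step 1: the walk at first passage.** We have $\tau\ge ch$, and $\tau/h\to1/\mathbb E^*G_1$ in probability. Also $\mathbb E^*S_1<0$. This follows from (2.3) in case (A), and from $G=-\theta S$ in case (S). Thus $\underline S\le S_\tau\to-\infty$ in probability, and by (4.5) we may replace $N^{(k)}$ by $Z$.

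For fixed $l$, with probability tending to one,
$$
Z_l=\sum_{v\in\mathcal U_l}f_l(V(v))+O(1). \tag{4.8}
$$
For large $h$, the law of $W_l$ is the same as under $\mathbb P^*$. Under $\mathbb P^*$ we have $\sum_i\beta_i<\infty$ almost surely. By Lemma 4.3, $W_l$ then converges in $L^{p_0}(\mathbf P)$, and its limit has conditional mean $\mathbf EW_k>0$. Hence
$$
\mathbb P^*(W_l>c)\ge c\quad\text{for all large }l. \tag{4.9}
$$

Let
$$\zeta_h=\tau^{-1/2}\Big(S_\tau-\sum_{i\le\tau}\sum_xQ_{Y_i}(x)z(x,Y_i)\Big),$$
where the inner sum is over the support of $Q_{Y_i}$. For fixed $l$ and $r$, the following three objects converge jointly in law, with independent limits:

- the variable $W_l$;
- the variable $\zeta_h$;
- the overshoot $G_\tau-h$, together with the steps indexed by $(\tau-r,\tau+r]$.

Indeed, $\zeta_h$ is a normalized centered random walk, stopped at $\tau$. It converges by Anscombe's theorem, and its first $l$ steps are negligible. The third object converges by Blackwell's renewal theorem, applied to the ladder excursions of $G$. Finally, $\zeta_h-\zeta_{h-\sqrt h}\to0$ in probability, so the strong Markov property at $\tau_{h-\sqrt h}$ separates the third object from the first two.

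**Step 2: case (S).** Here $S_\tau-\underline S$ is determined by the steps after $\tau$, and its law does not depend on $h$. Lemma 4.3 gives
$$e^{-G_\tau}\|Z-Z_l\|\le Ce^{-cl}e^{\theta(S_\tau-\underline S)}.$$
By (4.8) and Lemma 2.3(iii),
$$
e^{-G_\tau}Z_l=u_\infty W_l\,e^{\theta(S_\tau-\underline S)}+o_{\mathbb P}(1).
$$
Step 1 now gives both the convergence and the positivity. From here on we assume (A).

**Step 3: localization near $\tau$.** Let $\Psi\ge0$ be a function of $r$ consecutive steps. Then
$$
\mathbb E_h[\Psi(\text{the last $r$ steps up to }\tau);\tau\ge r]\le C\,\mathbb E^*\Psi ,
$$
with $C$ independent of $r$. To see this, note that once those steps are given, $\{\tau=n\}$ confines $G_{n-r}$ to a fixed interval of bounded length. The expected number of visits to such an interval is uniformly bounded.

With (2.3) and (2.4), this shows that the $\rho$-th moments of $e^{K_m-K_\tau}$ and $e^{\theta(S_\tau-S_m)}$ decay exponentially in the distance from $m$ to $\tau$, on both sides. Also $\mathbb E^*e^{-\rho K_j}$ decays exponentially in $j$. So there is a tight family $\Upsilon_h\geq1$ with
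$$
e^{K_m-K_\tau}+e^{\theta(S_\tau-S_m)}\le\Upsilon_he^{-c|m-\tau|}\ \ (m\ge0),\qquad e^{-K_j}\le\Upsilon_he^{-cj}\ \ (j\le\tau). \tag{4.10}
$$
In particular $e^{\theta(S_\tau-\underline S)}\le\Upsilon_h$.

If $\iota=1/2$, then $D_{\lfloor\tau/2\rfloor}\ge ch$ with probability tending to one. Thus for either value of $\iota$ and each fixed $r\ge0$, with probability tending to one,
$$
h^\iota\sum_{|m-\tau|\ge r}e^{K_m-K_\tau}(1+D_m)^{-1/2}\le C\Upsilon_he^{-cr}. \tag{4.11}
$$

**Step 4: replacing $Z$ by $Z_l$.** By Lemma 4.3,
$$
h^\iota e^{-G_\tau}\|Z-Z_l\|\le C\Upsilon_h\,h^\iota e^{-K_\tau}\sum_{j\ge l}\sum_{i\le j}\beta_i\beta_jF_j .
$$
For $j\le\tau$ we use $F_j\le\sqrt{j+1}\,F_0$, together with (4.10) and the case $r=0$ of (4.11). These terms contribute at most $C\Upsilon_h^3e^{-cl}$.

For $j>\tau$, write $K'_m=K_{\tau+m}-K_\tau$. The corresponding part of the double sum is at most
$$
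C\Upsilon_h\,e^{(1-\eta)K_\tau}\sum_{0\le i\le j\le m}e^{K'_m-\eta K'_j-\eta K'_i}.
$$
The last series is finite by (2.4), and its law does not depend on $h$. Moreover $h^\iota e^{-\eta K_\tau}\to0$ in probability. Hence $h^\iota e^{-G_\tau}(Z-Z_l)\to0$ in probability, as $h\to\infty$ and then $l\to\infty$.

**Step 5: asymptotics of $f_l$.** Fix $l$, and let $a$ be one of the finitely many finite metrics possible at depth $l$. By (2.7),
$$
h^\iota e^{-G_\tau}\frac{f_l(a)}{e^{\theta a-K_l}}=h^\iota\sum_{m\ge l}e^{K_m-K_\tau}\,\mathbf E_{l,a}\Big[e^{-\theta(\tilde V_m-S_\tau)};\min_{l\le i\le m}\tilde V_i\ge\underline S\Big]. \tag{4.12}
$$
We make three changes on the right side. Constants may now depend on $l$.

First, we keep only the terms with $|m-\tau|\le r$. By Lemma 2.3(i) and (4.11), the error is at most $C\Upsilon_h^2e^{-cr}$.

Second, we drop the constraint at times $i<\tau-r$. If it is violated at such a time but holds at time $m$, then $\tilde V_m>\tilde V_i$. By (2.8), this inequality has probability at most $e^{K_i-K_m}$. Condition on the increments after time $i$, and apply Lemma 2.3(i) to $\tilde V_i$. This gives
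$$
\mathbf E_{l,a}\big[e^{-\theta(\tilde V_m-\underline S)};\tilde V_i<\underline S\le\tilde V_m\big]\le C(1+D_i)^{-1/2}e^{K_i-K_m}.
$$
Summing over $i$ and $m$ and using (4.11), we bound the error by $C(2r+1)\Upsilon_h^2e^{-cr}$.

Third, we replace $\underline S$ by $\min_{|n-\tau|\le r}S_n$. By (4.10), the two agree when $\Upsilon_h<e^{cr}$.

After these changes, the Markov property at time $\tau-r$ puts (4.12) in the form
$$h^\iota\,\mathbf E_{l,a}\Phi_r(\tilde V_{\tau-r}-S_{\tau-r}).$$
The function $\Phi_r$ is determined by the steps indexed by $(\tau-r,\tau+r]$. It does not depend on $l$ or $a$, and it ranges over finitely many functions of the kind allowed in Lemma 2.3(ii).

We apply that lemma and sum over $v$ in (4.8). Up to an error that tends to zero in probability as $h\to\infty$ and then $r\to\infty$, the variable $h^\iota e^{-G_\tau}Z_l$ equals
$$
(\mathbb E^*G_1)^{1/2}\,W_l\,\phi(\zeta_h)\int_{\mathbb L}\Phi_r \tag{4.13}
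$$
for a non-singular channel. For a singular channel $\tilde V=S$, and (4.13) is replaced by $W_l\Phi_r(0)$. By Step 1, these variables converge jointly with the overshoot. Together with Step 4, this proves the convergence.

**Step 6: positivity.** Keep only the term $m=\tau$ in $\Phi_r$. In the singular case this gives $\Phi_r(0)\ge1$. Otherwise, use translation invariance on $\mathbb L$ to integrate over $t=\tilde V_\tau-S_\tau$. By (2.8) and (4.10),
$$
\begin{aligned}
\int_{\mathbb L}\Phi_r&\ge\int_{\mathbb L\cap[0,\infty)}e^{-\theta t}\,\mathbf P_{l,a}\Big(\max_{\tau-r\le i\le\tau}(\tilde V_\tau-\tilde V_i)\le t\Big)dt\\
&\ge\int_{\mathbb L\cap[0,\infty)}e^{-\theta t}\big(1-C\Upsilon_he^{-(1-\theta)t}\big)_+dt ,
\end{aligned}
$$
with $C$ independent of $l$ and $r$. This lower bound and $\phi(\zeta_h)$ are bounded away from zero in probability. By (4.9), $\mathbb P(L>0)>0$. ∎

## 5 Proofs of technical lemmas

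### 5.1 Proof of Lemma 4.3

By (2.7) and Lemma 2.3(i) and (iii),
$$
f_l(a)\le Ce^{\theta(a-\underline S)-K_l}F_l ,\qquad F_{l+1}\le\sqrt2F_l. \tag{5.1}
$$
Given the labels up to depth $l$, each of $W_{l+1}-W_l$ and $Z_{l+1}-Z_l$ is a sum of independent centered terms, one for each $v\in\mathcal U_l$. The terms for $W$ are bounded by $Ce^{\theta V(v)-K_l}$. By (5.1), those for $Z$ are bounded by the same quantity times $e^{-\theta\underline S}F_l$.

Set $\xi_l=e^{-K_l}\big\|(\sum_{v\in\mathcal U_l}e^{2\theta V(v)})^{1/2}\big\|$. The Marcinkiewicz–Zygmund inequality gives
$$
\|W_{l+1}-W_l\|\le C\xi_l,\qquad\|Z_{l+1}-Z_l\|\le Ce^{-\theta\underline S}F_l\,\xi_l . \tag{5.2}
$$
Bounding a maximum by a sum, and using (2.1) in case (A), we get
$$
\Big\|e^{-K_l}\max_{v\in\mathcal U_l}e^{\theta V(v)}\Big\|\le C\exp\Big(-K_l+\frac1{p_0}\sum_{i\le l}\kappa_{p_0\theta}(Y_i)\Big)\le C\beta_l^2 .
$$
Hence $\xi_l\le C\|W_l\|^{1/2}\beta_l$ by the Cauchy–Schwarz inequality.

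Since $\|W_l\|$ is nondecreasing, (5.2) yields
$$\|W_l\|\le C+C\|W_l\|^{1/2}\sum_{i<l}\beta_i.$$
As $\beta_0=1$, this proves the first claim. It also gives $\xi_l\le C\beta_l\sum_{i\le l}\beta_i$. Summing the second bound in (5.2) proves the estimate on $Z-Z_l$. The estimate on $Z$ follows because $Z_k\le Ce^{-\theta\underline S}F_k$. ∎

### 5.2 Proof of Lemma 4.4

In case (A) let
$$
A_q=\sum_{r\ge0}\big(e^{-\theta(S_{q+r}-S_q)}+e^{K_{q+r}-K_q}\big),
$$
and in case (S) let $A_q=1$. The variable $A_q$ is independent of the first $q$ steps. By (2.4), it lies in $L^p$ for $p$ close to $\rho$.

For $\nu\in\mathbb Z$ put $\Sigma_\nu=\sum_qA_q1_{\{\nu\le G_q<\nu+1\}}$. By (2.2), the walk enters $[\nu,\nu+1)$ with probability at most $e^{-\rho\nu}$. Given that it does, $\Sigma_\nu$ is dominated by a copy of $\sum_qA_q1_{\{G_q>-1\}}$. This sum is in $L^p$, because $\mathbb P(G_q>-1)$ decays exponentially. Thus $\mathbb E\Sigma_\nu^p\le Ce^{-\rho\nu}$. Summing $e^{\nu+1}\Sigma_\nu$ over $\nu\le h$ gives
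$$
\mathbb E\Big[\Big(\sum_qe^{G_q}A_q\Big)^p;\max G\le h\Big]\le Ce^{(p-\rho)h}. \tag{5.3}
$$
In case (S), $\Xi$ is a constant multiple of $\sum_qe^{G_q}$, so the proof is complete.

Assume (A), and let $\Lambda=\sum_qe^{G_q}(1+D_q)^{-1/2}A_q$. We claim that
$$
\mathbb E[\Lambda^p;\max G\le h]\le Ce^{(p-\rho)h}(1+h)^{-\iota p}. \tag{5.4}
$$
For singular channels this is (5.3). Otherwise, let $\bar g$ bound the increments of $G$ in absolute value. Choose $0<\delta<1/(2\bar g)$ with $\mathbb P^*(D_q\le\delta q)\le e^{-cq}$, and split $\Lambda$ into three parts.

- For $q\le\delta h$ we have $\mathbb Ee^{pG_q}\le e^{(p-\rho)\bar gq}\le e^{(p-\rho)h/2}$. These terms therefore satisfy (5.4).
- We have $\mathbb E[e^{pG_q};D_q\le\delta q]\le e^{(p-\rho)\bar gq-cq}$. For $p$ close to $\rho$, the terms with $D_q\le\delta q$ thus have a sum in $L^p$.
- In the remaining terms $D_q\ge\delta^2h$, and (5.3) applies.

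This proves (5.4). Now expand
$$
\Xi=\sum_{n\ge0}\ \sum_{0\le i\le j\le m}\frac{e^{-\theta S_n+K_m-\eta K_j-\eta K_i}}{(1+D_m-D_j)^{1/2}}. \tag{5.5}
$$
Each numerator is a product of $m\vee n$ independent factors $e^{-a_t\theta z(X_t,Y_t)+a_t'\kappa(Y_t)}$, with
$$(a_t,a_t')\in\big(\{0,1\}\times\{0,1-2\eta,1-\eta,1\}\big)\setminus\{(0,0)\}.$$
The pair $(1,1)$ occurs exactly for $j<t\le m\wedge n$. By (2.4), every other factor has $p$-th moment at most $e^{-c}$, uniformly for $p$ near $\rho$.

The terms with $n<j$ therefore have a sum in $L^p$. Taking $q=m\wedge n-j$ in the other terms bounds their sum by $\sum_j\Pi_j\Lambda_j$. Here $\Lambda_j$ is $\Lambda$ computed from the steps after $j$, and
$$
\Pi_j=\sum_{i\le j}e^{G_j-\eta K_j-\eta K_i},\qquad\mathbb E\Pi_j^p\le Ce^{-cj}.
$$
Condition on the first $j$ steps, and apply (5.4) at height $h-G_j$. Since $|G_j|\le\bar gj$, we obtain
$$
\mathbb E[(\Pi_j\Lambda_j)^p;\max G\le h]\le C(1+j)^pe^{(p-\rho)\bar gj-cj}\,e^{(p-\rho)h}(1+h)^{-\iota p}.
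$$
For $p$ close enough to $\rho$, the prefactor decays exponentially in $j$. Summing over $j$ completes the proof. ∎

### 5.3 Proof of Lemma 4.2

Let $\Xi_s$ be $\Xi$ computed from the steps after $s$. In case (A), let $\Theta_s$ be the sum of the numerators in (5.5) with $m\vee n=s$. In case (S), let $\Theta_s=Ce^{G_s}$. Then $\Theta_s$ depends only on the first $s$ steps. By (2.4), or by $\psi(\frac12,\frac12)<1$ in case (S),
$$\mathbb E\Theta_s^{\rho/2}\le Ce^{-cs}.$$

Split each term of $\Xi$ at time $s$, and note that $D_m-D_j\ge D_{m\vee s}-D_{j\vee s}$. This gives
$$
\Xi\le\sum_{t\le s}\Theta_t+\Theta_s\Xi_s .
$$
The variable $\Xi_s$ is independent of the first $s$ steps. For small $c'>0$ and all $x\ge1$, the first bound in (4.6) therefore gives
$$
\begin{aligned}
\mathbb P(\Xi\wedge\Xi_s>x)&\le\Big[\mathbb P\Big(\sum_{t\le s}\Theta_t>\frac x2\Big)+\mathbb P(\Theta_s>e^{-c's})\Big]\mathbb P(\Xi_s>x)+\mathbb P\Big(\Xi_s>\frac{xe^{c's}}2\Big)\\
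&\le C\big(x^{-\rho/2}+e^{-cs}\big)H(x).
\end{aligned}
$$
By (4.5) and Lemma 4.3 with $k=1$,
$$\mathbf P(N_0\wedge N_s>x)\le C\min\{1,(\Xi\wedge\Xi_s)^p/x^p\}.$$
Hence
$$
\mathbb P(N_0\wedge N_s>x)\le Cx^{-p}\int_0^xy^{p-1}\,\mathbb P(\Xi\wedge\Xi_s>y)\,dy .
$$
Since $p>\rho$, the lemma follows. ∎

## Appendix: Proofs of the preliminary lemmas

### A.1 Expanded nodes and cut levels

*Proof of Lemma 2.1.* Let $s=p_0\theta$. The $\mathbf P$-mean number of nodes as in (2.6) is at most
$$\exp\Big(-s\underline S+\sum_{i\le m}\kappa_s(Y_i)\Big).$$
Take $\delta>0$ small. By (2.5) and the positive drift of $S$, outside an event of probability $Ce^{-cm}$ we have $\underline S\ge-\delta m$ and $\sum_{i\le m}\kappa_s(Y_i)\le-2\delta m$. This proves (2.6).

When a node of $\mathbb T_j$ is expanded, some $o_n$ with $n>j$ is in the list. So the expanded node has metric at least $\underline S_j$, which proves that the stated condition is necessary. By (2.6), only finitely many nodes of each $\mathbb T_j$ satisfy it. Hence every correct node is eventually expanded.

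Conversely, suppose that $v$ satisfies the condition, and that $S_n=\underline S_j$ with $n>j$. Then $o_n$ cannot be chosen while one of $v_{j+1},\dots,v$ is in the list. So $v$ is expanded first. ∎

*Proof of Lemma 2.2.* Let $\mathcal G_k$ be generated by $Y_1,\dots,Y_k$ and all labels at depth at most $k$. Then $\mathcal O_k\in\mathcal G_k$. The event $\mathcal F_k$ is independent of $\mathcal G_k$ and has a fixed positive probability.

We first show that $\mathbb P(\mathcal O_k)\ge c$ for large $k$. Choose $(x_+,y_0)$ with $z(x_+,y_0)>0$. Choose $x_-$ with $P(y_0|x_-)\le w(y_0)$, so that $z(x_-,y_0)\le-\log M$. Fix a large $r_0$, take $r$ with $r\log M>2\bar zr_0$, and put $k'=k-r$.

By (2.6), the following event in $\mathcal G_{k'}$ has probability at least $1/2$: for no $j<k'-r_0$ does $\mathbb T_j$ contain a node of depth $k'$ with metric at least $\min_{j<n\le k'}S_n$.

Independently, with a fixed positive probability, both of the following hold:

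- All steps indexed by $(k',k]$ equal $(x_+,y_0)$.
- All nodes of $\bigcup_{j\ge k'-r_0}\mathbb T_j$ with depth in $(k',k]$ have label $x_-$.

Suppose all these events occur. Then $S$ increases after time $k'$, so the subtrees with $j<k'-r_0$ do not violate $\mathcal O_k$. For $k'-r_0\le j<k'$, the nodes of $\mathbb T_j$ at depth $k$ have metric below $S_j-\bar zr_0\le\min_{j<n\le k}S_n$. For $j\ge k'$, the first nodes of $\mathbb T_j$ are already below this minimum. So $\mathcal O_k$ holds.

Next, weaken the definition of a cut level by considering only $j\ge k-s$ in $\mathcal O_k$, and only $n\le k+s$ in $\mathcal F_k$. By (2.6) and the drift of $S$, this adds an event of probability at most $Ce^{-cs}$. The weakened events at levels $2s$ apart are independent. Taking $s=\lfloor\sqrt n\rfloor$ shows that any given interval of length $n$ is free of cut levels with probability at most $Ce^{-c\sqrt n}$.

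Finally, suppose that $k$ is a cut level. The earlier cut levels and $N_0,\dots,N_{k-1}$ then agree with $\mathcal G_k$-measurable variables. The later cut levels and costs are those of the decoding problem rooted at $o_k$, which is independent of $\mathcal G_k$. So, given $k_i=k$ and the earlier cycles, that problem has the law of the original one conditioned on $\mathcal F_0$. The cycles are therefore i.i.d. The bound on $\ell$ follows from
$$
\mathbb P(k_0=k)\,\mathbb P(\ell>n)\le\mathbb P\big(\text{no cut level in }(k,k+n]\big),
$$
for any $k$ with $\mathbb P(k_0=k)>0$. ∎

### A.2 Local estimates

*Proof of Lemma 2.3.* (i) The increments have finitely many possible laws, and $D_m-D_l$ of the increments are non-degenerate. By the Kolmogorov–Rogozin inequality [19, Chapter III], $\tilde V_m$ lies in any given unit interval with probability at most $C(1+D_m-D_l)^{-1/2}$. Now sum over the intervals $[t+j,t+j+1)$, $j\ge0$.

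(ii) For small $\delta>0$, form $\lfloor\delta n\rfloor$ blocks, each containing one increment for every output symbol. The block sums are i.i.d. and bounded, and the differences of their values generate $\mathbb L$ as a closed group. Their total obeys the local limit theorem, uniformly in the location. This is Gnedenko's theorem [19, Chapter VII] if $\mathbb L$ is discrete, and Stone's [21] if $\mathbb L=\mathbb R$.

The sum of the remaining increments is independent of the blocks and obeys the central limit theorem. Convolving the two statements proves the claim when $\Phi$ is the indicator of a bounded interval. The stated case follows by approximation with step functions, where (i) controls the tail of $\Phi$.

(iii) Here $K_n=0$, and $\tilde V$ is a non-arithmetic random walk with negative drift, whose law does not depend on the steps. Let $\sigma$ be its first strict descending ladder epoch. Let $U$ be the renewal measure of the absolute ladder heights. Decomposing (2.7) at the ladder epochs gives the claimed form, with
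$$
u(d)=\mathbf E_{0,0}\Big[\sum_{m<\sigma}e^{-\theta\tilde V_m}\Big]\int_{[0,d]}e^{-\theta(d-t)}\,U(dt).
$$
The first factor lies between $1$ and $\mathbf E_{0,0}\sigma<\infty$. By the key renewal theorem [10, Section XI.1], the integral is bounded and has a positive limit. ∎
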